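\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\subhead}[1]{\par\medskip\noindent\textit{#1}}

\title{Convex Polytopes, Dihedral Angles, Weighted Volumes\\
and the Brunn--Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We move the facets of a convex polytope $X\subset\R^n$ parallel to themselves
and apply the {\it Brunn--Minkowski inequality} to a weighted volume. This gives
a short proof of Gromov's {\it angular spread theorem}, with no smoothing,
scalar curvature or Dirac operators, and lowers the constant from
$2(n-1)\sqrt n$ to $\min(\pi\sqrt n,\ \pi+2\log 2n)$.
\end{abstract}

\tableofcontents

\section{Angular Distance, Cubical Spread and the Spread Inequality}

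Let
$$X=\{x\in\R^n:\ \langle\nu_i,x\rangle\le h_i,\ i=1,\dots,N\},\qquad n\ge2,$$
be a compact convex polytope with non-empty interior, with closed facets
$F_1,\dots,F_N$ and outer unit normals $\nu_1,\dots,\nu_N$. It need not be
simple.

Call two facets {\it adjacent}, and write $i\sim j$, if $F_{ij}=F_i\cap F_j$ has
dimension $n-2$. Their {\it complementary dihedral angle}
$\theta_{ij}\in(0,\pi)$ is the angle between $\nu_i$ and $\nu_j$.

\subhead{Angular and Combinatorial Distances.}
The {\it angular distance} $\dist_\rangle$ between two facets is the least sum
of the angles $\theta_{ij}$ along a chain of consecutively adjacent facets
joining them. Counting 1 for each step gives the {\it combinatorial distance}
$\dist_{comb}$. For two unions of facets one takes the least distance from a
facet of the first to a facet of the second.

\subhead{Cubical Spreads.}
Following [Gr2022], let $\square^n_\rangle(X)$ be the supremum of the numbers
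$d$ for which some continuous map
$$\Phi=(\Phi^1,\dots,\Phi^n):X\to\square^n=[-1,1]^n$$
satisfies three conditions.

\smallskip
$\bullet_{comb}$ Each of the $2n$ sets $A_k^\pm=\{\Phi^k=\pm1\}$ is a union of
facets.

$\bullet_{dist}$ $\dist_\rangle(A_k^-,A_k^+)\ge d$ for $k=1,\dots,n$.

$\bullet_{deg}$ $\Phi$ sends $\partial X$ to $\partial\square^n$ with non-zero
degree.\footnote{This is equivalent to the homological condition of [Gr2022],
since $H_n(X,A)=0$ for every union of facets $A\neq\partial X$.}
\smallskip

\noindent
The spread is zero if there is no such map. The same definition with
$\dist_{comb}$ gives $\square^n_{comb}(X)$. Notice that $A_k^-$ and $A_k^+$ are
non-empty, compact and disjoint, and that every facet lies in at least one of
the $2n$ sets.

\head{1.A. Angular Spread Theorem.}
{\it Every compact convex $n$-polytope $X\subset\R^n$ satisfies}
$$\square^n_\rangle(X)\le\pi\sqrt n .$$

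This contains theorem 1.A of [Gr2022], where the bound is
$2(n-1)\sqrt n$.\footnote{That bound has to be read for $n\ge3$, where it
exceeds $\pi\sqrt n$: the square has spread $\pi>2\sqrt2$. For $n=2$ the sharp
bound $\pi$ is immediate, since the sides of a polygon form a cycle of angular
length $2\pi$.}
We prove it in section 3 by reduction to the {\it non-balancing theorem} of
section 2. The two outside tools are the Brunn--Minkowski inequality and the
topological degree.

Since $\dist_\rangle\ge(\min\theta_{ij})\cdot\dist_{comb}$, combinatorially
large polytopes have nearly flat dihedral angles.

\head{1.B. Corollary.}
$$\square^n_{comb}(X)\cdot\min_{i\sim j}\theta_{ij}\le\pi\sqrt n .$$

A change of one formula in the proof (section 4) gives more in high dimensions.

\head{1.C. Logarithmic Refinement.}
{\it In 1.A and 1.B one may replace $\pi\sqrt n$ by $\pi+2\log 2n$.}

\subhead{Remarks.}
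(a) The proof in [Gr2022] approximates $\partial X$ by smooth mean convex
hypersurfaces, with a separate construction for non-simple $X$. It then applies
a mean curvature comparison theorem, which rests on the index theorem for Dirac
operators. The dihedral comparison theorems of [WXY2021] and [Bi2026] also use
Dirac operators. The closest earlier argument to ours is the polyhedral proof of
Stoker's conjecture in [GTW2026]; see the remarks in sections 2 and 3.

(b) Gromov's method extends to mean convex spin manifolds with corners and
non-negative scalar curvature (2.C in [Gr2022]). The present argument is about
Euclidean polytopes and does not give that extension. His conjecture that the
best constant is $\pi$ is not settled here either.

\section{Weighted Volumes and the Non-Balancing Theorem}

Write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. Let $\ell$ be an affine function on
$\R^n$, possibly constant, which is positive somewhere on $X$, and let
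$$\rho=(\ell_+)^2,\qquad w_i=\int_{F_i}\rho .$$
The function $\rho$ is convex and $C^1$-smooth. Call the facet $F_i$
{\it active} if $w_i>0$, that is, if $\ell$ is positive somewhere on $F_i$.

\head{2.A. Non-Balancing Theorem.}
{\it Let unit vectors $f_i\in\R^n$ be assigned to the active facets, so that
$$|f_i-f_j|<|\nu_i-\nu_j|\quad\text{for all adjacent active }F_i,F_j.$$
Then $\sum w_if_i\ne0$, where the sum is over the active facets.}

\medskip
For the proof, take $c=(c_1,\dots,c_N)\in\R^N$ and move the $i$-th facet with
speed $c_i$:
$$X_t=\{x:\ \langle\nu_i,x\rangle\le h_i+tc_i\text{ for all }i\},\qquad
m(t)=\int_{X_t}\rho .$$

\head{2.B. Variation Lemma.}
{\it One has
$$m'(0)=\sum_iw_ic_i,\qquad m''(0)=Q(c):=\sum_{i,j}a_{ij}c_ic_j,$$
where
$$a_{ij}=\frac1{\sin\theta_{ij}}\int_{F_{ij}}\rho\quad\text{for }i\sim j,\qquad
a_{ii}=\int_{F_i}\partial_{\nu_i}\rho-\sum_{j\sim i}a_{ij}\cos\theta_{ij},$$
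and all other $a_{ij}$ are zero.}

\subhead{Proof.}
Recall the first variation rule. Let $P_t=\{g_j\le tb_j\text{ for all }j\}$,
where the $g_j$ are finitely many non-zero affine functions on a Euclidean
space. Suppose that $P_0$ is compact with non-empty interior and that just one
$g_j$ vanishes on each of its facets. Then, for $\rho_t(x)$ of class $C^1$ in
$(t,x)$,
$$\frac d{dt}\Big|_{t=0}\int_{P_t}\rho_t
=\int_{P_0}\partial_t\rho_t|_{t=0}
+\sum_j\frac{b_j}{|\nabla g_j|}\int_{P_0\cap\{g_j=0\}}\rho_0,$$
where the sum is over those $j$ which define facets.\footnote{The polytope $P_t$
is pinched between two homothetic copies of $P_0$ with ratios $1\pm O(t)$.
Hence, for $|t|\ll\varepsilon$, the $\varepsilon$-neighbourhood of the faces of
codimension $\ge2$ contains only $O(\varepsilon|t|)$ of the volume of the
symmetric difference of $P_t$ and $P_0$. At every other boundary point exactly
one inequality is tight, and there the difference is a slab of signed thickness
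$tb_j/|\nabla g_j|$. Divide by $t$, let $t\to0$ and then $\varepsilon\to0$.}
We use this rule twice.

First, applied to $X_t$ at any small $t$, it gives
$$m'(t)=\sum_ic_i\int_{F_i(t)}\rho,$$
where $F_i(t)$ is the $i$-th facet of $X_t$.

Second, the translate $F_i(t)-tc_i\nu_i$ lies in the hyperplane of $F_i$, where
it is cut out by the inequalities
$$\langle\nu_j,x\rangle-h_j\le t\,(c_j-c_i\langle\nu_i,\nu_j\rangle),
\qquad j\ne i.$$
The rule applies, since an $(n-2)$-face of any convex polytope, simple or not,
lies in exactly two facets. For $j\sim i$ the gradient of the left-hand side
along the hyperplane has length $\sin\theta_{ij}$. With
$\rho_t(x)=\rho(x+tc_i\nu_i)$ we get
$$\frac d{dt}\Big|_{t=0}\int_{F_i(t)}\rho
=c_i\int_{F_i}\partial_{\nu_i}\rho
+\sum_{j\sim i}\frac{c_j-c_i\cos\theta_{ij}}{\sin\theta_{ij}}
\int_{F_{ij}}\rho .$$
Multiply by $c_i$ and sum over $i$. QED.

\head{2.C. Proof of Theorem 2.A.}
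The form $Q$ has two sign properties.

\smallskip
$\bullet_{\ge}$ {\it If $c_i=\langle\nu_i,e\rangle$ for a vector $e\in\R^n$,
then $Q(c)\ge0$.}
\smallskip

Indeed, here $X_t=X+te$, and $m(t)=\int_X\rho(x+te)\,dx$ is convex because
$\rho$ is.

\smallskip
$\bullet_{\le}$ {\it If $\sum w_ic_i=0$, then $Q(c)\le0$.}
\smallskip

Indeed, the Brunn--Minkowski inequality ([Sch2014], section 7.1) says that the
$q$-th root of the volume of parallel hyperplane sections of a convex body in
$\R^{q+1}$ is concave on its support. Our $m(t)$ is the volume of the
$t$-section of the convex body
$$\{(t,x,\xi,\eta):\ |t|\le1,\ x\in X_t,\ 0\le\xi\le\ell(x),\
0\le\eta\le\ell(x)\}\subset\R^{n+3}.$$
So $m^{1/(n+2)}$ is positive and concave near $t=0$, and $m'(0)=0$ implies
$m''(0)\le0$.

\smallskip
Now suppose that $\sum w_if_i=0$, and set $f_i=0$ on the inactive facets. Apply
$\bullet_\le$ to each of the $n$ coordinates of the $f_i$, apply $\bullet_\ge$
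to each coordinate of the $\nu_i$, and subtract:
$$\sum_{i,j}a_{ij}\bigl(\langle f_i,f_j\rangle-\langle\nu_i,\nu_j\rangle\bigr)
\le0 .$$
The terms with an inactive index vanish, since $\rho$ and $\nabla\rho$ are zero
on inactive facets. The remaining diagonal terms vanish, since
$|f_i|=|\nu_i|=1$. For adjacent active facets, $a_{ij}\ge0$ and the bracket is
strictly positive by hypothesis. Finally, $\ell$ is positive at some vertex of
$X$, and $a_{ij}>0$ for every $F_{ij}$ through this vertex. Thus the sum is
positive, a contradiction. QED.

\subhead{Remarks.}
(a) For $\rho=1$ the matrix $(a_{ij})$ is the classical Hessian of the volume,
studied for general polytopes by Izmestiev [Iz2010]. For smooth convex bodies,
inequalities like $\bullet_\le$ are due to Colesanti [Co2007] and, with weights,
to Kolesnikov and Milman [KM2018].

(b) The scheme of comparing this Hessian on two systems of vectors, after
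balancing one of them by a degree argument, comes from Winter's work [Wi2024].
It is the scheme by which Gortler, Theran and Winter [GTW2026] prove Stoker's
conjecture. They balance by deforming the polytope projectively. Here the
polytope stays fixed and the density varies. The density vanishes outside a cap
$X\cap\{\ell>0\}$, so nothing is required of the facets which miss this cap. The
next section depends on this freedom.

\section{Moving Caps and the Proof of Theorem 1.A}

Suppose that $\Phi$ satisfies $\bullet_{comb}$, $\bullet_{dist}$ and
$\bullet_{deg}$ with $d=2r>\pi\sqrt n$. We shall construct a nowhere vanishing
continuous map $G:\R^n\to\R^n$ which has non-zero degree on a large sphere, and
this is impossible.

\subhead{Caps.}
For $y\in\R^n$ let $p=p(y)$ be the nearest point of $X$, and let
$$\ell_y(x)=1+\langle y-p,\,x-p\rangle,\qquad
w_i(y)=\int_{F_i}\bigl((\ell_y)_+\bigr)^2 .$$
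These depend continuously on $y$. Since $\ell_y(p)=1$, section 2 applies to
every $\ell_y$.

\subhead{Vectors.}
For $k=1,\dots,n$ let
$$u_i^k=\min\bigl(\dist_\rangle(F_i,A_k^-),\,2r\bigr)-r\ \in[-r,r].$$
Then $u_i^k=\pm r$ for $F_i\subset A_k^\pm$, and $|u_i^k-u_j^k|\le\theta_{ij}$
for $i\sim j$. Shift all the points $u_i=(u_i^1,\dots,u_i^n)$ by one and the
same vector $s(y)$, which is continuous in $y$:
$$z_i(y)=u_i+s(y),\qquad
s^k(y)=\min_{A_k^-}\,(\ell_y)_-\;-\;\min_{A_k^+}\,(\ell_y)_- .$$

\head{3.A. Shift Lemma.}
{\it The points $z_i=z_i(y)$ have the following properties.

\smallskip
$\bullet_{Lip}$ $\|z_i-z_j\|_\infty\le\theta_{ij}$ for $i\sim j$.

$\bullet_{far}$ $\|z_i\|_\infty\ge r$ if $F_i$ is active for $\ell_y$.

$\bullet_{sign}$ For every $y$ with $|y|$ large enough there is an index $k$
such that the numbers $\Phi^k(p(y)),z_1^k,\dots,z_N^k$ are all positive or all
negative.}

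\subhead{Proof.}
The first property is inherited from the $u_i$.

Let $F_i$ be active and suppose that $F_i\subset A_k^+$; the case of $A_k^-$ is
symmetric. Then $\ell_y$ is positive somewhere on $A_k^+$, so that
$$s^k=\min_{A_k^-}\,(\ell_y)_-\ge0\quad\text{and}\quad z_i^k=r+s^k\ge r.
\leqno(*)$$
This proves $\bullet_{far}$.

Now let $y\notin X$. The vector $y-p$ lies in the normal cone of $X$ at $p$,
that is, $y-p=\sum\lambda_j\nu_j$, where $\lambda_j\ge0$ and the sum is over the
facets containing $p$. The largest coefficient $\lambda_i$ is at least
$|y-p|/N$, and for $x\in X$
$$\ell_y(x)=1-\sum\lambda_j\bigl(h_j-\langle\nu_j,x\rangle\bigr)
\le1-\lambda_i\bigl(h_i-\langle\nu_i,x\rangle\bigr).$$
Again suppose, by symmetry, that $F_i\subset A_k^+$. Since $p\in F_i$, this
facet is active and $\Phi^k(p)=1$. The compact set $A_k^-$ misses $F_i$, so
$h_i-\langle\nu_i,x\rangle\ge\delta>0$ on $A_k^-$. As there are finitely many
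pairs $(i,k)$, this $\delta$ can be taken independent of $y$. By $(*)$,
$$s^k\ge\frac{\delta\,|y-p|}N-1,$$
which exceeds $r$ for large $|y|$. Then $z_j^k\ge-r+s^k>0$ for all $j$. QED.

\head{3.B. Conclusion of the Proof.}
Assign to the active facets the unit vectors $f_i(y)=z_i/|z_i|$. Outside the
open Euclidean $r$-ball, the map $z\mapsto rz/|z|$ is the nearest point
projection to the closed ball, so it does not increase distances. By
$\bullet_{far}$ and $\bullet_{Lip}$, adjacent active facets satisfy
$$|f_i-f_j|\le\frac{\sqrt n}{r}\,\theta_{ij}<\frac2\pi\,\theta_{ij}
\le2\sin\frac{\theta_{ij}}2=|\nu_i-\nu_j| .\leqno(**)$$
Hence, by 2.A,
$$G(y)=\sum_{F_i\text{ active}}w_i(y)f_i(y)\ne0\quad\text{for all }y\in\R^n .$$
The map $G$ is continuous, since $w_i$ is continuous and $f_i$ is continuous and
bounded on the open set $\{w_i>0\}$. So the restriction of $G$ to any sphere is
contractible in $\R^n\setminus\{0\}$.

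On the other hand, let $\Sigma$ be a large sphere around $X$. By
$\bullet_{sign}$, for each $y\in\Sigma$ the vectors $G(y)$ and $\Phi(p(y))$ lie
in a common open half-space bounded by a coordinate hyperplane. Thus $G|_\Sigma$
is linearly homotopic to $\Phi\circ p$ in $\R^n\setminus\{0\}$. The map
$p:\Sigma\to\partial X$ has degree one, since the segments $[y,p(y)]$ avoid the
interior of $X$. By $\bullet_{deg}$, the map
$\Phi\circ p:\Sigma\to\partial\square^n$ has non-zero degree, so it is not
contractible in $\R^n\setminus\{0\}$. This contradiction proves 1.A. QED.

\subhead{Remarks.}
(a) The truncated distance functions and the radial projection are those of 5.A
in [Gr2022], taken on the finite set of facets instead of a smoothed boundary.

(b) In [GTW2026] the vectors to be balanced are normals of a second polytope of
the same combinatorial type. The vectors at the facets through a vertex then lie
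in an open half-space, and this determines the degree. No such property is given
for the $u_i$, since facets through a non-simple vertex need not be adjacent.
The shift $s(y)$ supplies the half-space without changing any difference
$u_i-u_j$. It replaces the treatment of non-simple corners in section 4 of
[Gr2022]. A related deformation towards a reference map, near the faces of
codimension three, appears in [Bi2026].

\section{Lipschitz Maps to Spheres and the Proof of 1.C}

The size of $r$ entered section 3 only through $(**)$. Apart from this, we used
only that $f_i$ is a unit vector which depends continuously on $z_i\neq0$ and
has the same signs of coordinates as $z_i$. These properties are shared by
$$f_i=\frac{S(z_i)}{|S(z_i)|},\qquad
S(z)=\Bigl(\sinh\frac{z^1}2,\dots,\sinh\frac{z^n}2\Bigr).$$
Since polygons have spread at most $\pi$, the refinement 1.C follows by using
the next lemma in place of $(**)$.

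\head{4.A. Contraction Lemma.}
{\it Let $n\ge3$ and $r>\frac\pi2+\log2n$. If $\|z\|_\infty\ge r$,
$\|z'\|_\infty\ge r$ and $\|z-z'\|_\infty\le\theta$, where $0<\theta<\pi$, then
the angle between $S(z)$ and $S(z')$ is less than $\theta$.}

\subhead{Proof.}
On the segment $z(\tau)=(1-\tau)z+\tau z'$, $0\le\tau\le1$, we have
$\|z(\tau)\|_\infty\ge r-\theta/2>\log2n$. Hence $S=S(z(\tau))$ satisfies
$$|S|^2>\sinh^2\Bigl(\frac{\log2n}2\Bigr)>\frac{n-1}2\ge\frac n3$$
and
$$\Bigl|\frac{dS}{d\tau}\Bigr|^2
\le\frac{\theta^2}4\sum_k\cosh^2\frac{z^k(\tau)}2
=\frac{\theta^2}4\bigl(n+|S|^2\bigr)<\theta^2|S|^2 .$$
The spherical curve $S/|S|$ has speed at most $|dS/d\tau|/|S|$, so its length is
less than $\theta$. QED.

\subhead{Remark.}
The map $S/|S|$ is a variant of the classical Mazur maps, and no novelty is
claimed for it. On Lipschitz maps of non-zero degree from the boundary of the
cube, with the sup-norm, to the round sphere, see [CCW2026].

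\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

[Bi2026] Y. Bi, {\sl Dihedral rigidity for convex polytopes by smooth
approximation}, arXiv:2608.06320.

[CCW2026] L. Cheng, Q. Cheng, Y. Wang, {\sl On Property (H) of $c_0$ and
Lipschitz problems of Gromov and Johnson}, arXiv:2609.15817.

[Co2007] A. Colesanti, {\sl From the Brunn--Minkowski inequality to a class of
Poincar\'e type inequalities}, arXiv:math/0703584.

[Gr2022] M. Gromov, {\sl Convex polytopes, dihedral angles, mean curvature and
scalar curvature}, arXiv:2207.13346.

[GTW2026] S. J. Gortler, L. Theran, M. Winter, {\sl A short polyhedral proof of
Stoker's conjecture}, arXiv:2612.37511.

[Iz2010] I. Izmestiev, {\sl The Colin de Verdi\`ere number and graphs of
polytopes}, Israel J. Math. 178 (2010), 427--444.

[KM2018] A. V. Kolesnikov, E. Milman, {\sl Poincar\'e and Brunn--Minkowski
inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math.
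140 (2018).

[Sch2014] R. Schneider, {\sl Convex Bodies: The Brunn--Minkowski Theory}, second
edition, Cambridge University Press, 2014.

[Wi2024] M. Winter, {\sl Rigidity, tensegrity, and reconstruction of polytopes
under metric constraints}, Int. Math. Res. Not. 2024, no.~9, 7721--7747.

[WXY2021] J. Wang, Z. Xie, G. Yu, {\sl On Gromov's dihedral extremality and
rigidity conjectures}, arXiv:2112.01510.

\endgroup
\end{document}
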